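# The High-Dimensional Learning Curve of the Adaptive Metropolis Algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Adaptive Metropolis (AM) algorithm on a $d$-dimensional Gaussian target, started near the mode, as $d\to\infty$. We show that on the time scale $d^2\log^2d$ the algorithm has a deterministic limit. We obtain exact formulas for the spectrum of the adapted covariance, the acceptance rate and the distance of the chain from the mode, in terms of an Abel transform of the initial spectral profile. The formulas locate a sharp threshold: the suboptimality factor of Roberts and Rosenthal diverges before $t_\star d^2\log^2d$ iterations and has an explicit finite limit afterwards. The constant $t_\star$ is positive even if the algorithm is initialized with the true covariance.

The main difficulty is that the sample covariance generates its own data. We handle this feedback by following the overlap measure between the current state and the sample eigenvectors, whose Stieltjes transform satisfies an approximate Riccati equation.

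## 1. Introduction

The Adaptive Metropolis algorithm of Haario, Saksman and Tamminen [9] is the prototype of adaptive Markov chain Monte Carlo (MCMC). It is a random walk Metropolis sampler in $\mathbb R^d$ whose proposal covariance is $\ell^2/d$ times the sample covariance of the states visited so far.

Its design rests on optimal scaling theory [16, 17]. For a Gaussian target with covariance $\Sigma$, the best proposal covariance in high dimension is $2.38^2\,\Sigma/d$, and the resulting chain decorrelates in $O(d)$ steps. Since $\Sigma$ is unknown, AM substitutes its running estimate.

This reasoning does not say how long the estimate takes to become useful. In experiments with a variant of AM on Gaussian targets, Roberts and Rosenthal [19] needed several hundred thousand iterations in dimension 100, and more than a million in dimension 200. Standard results on covariance estimation do not apply, because of feedback. If the variance in some direction is underestimated, the chain takes short steps in that direction, and the next samples confirm the error.

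In this paper we compute the scaling limit of AM itself, with adaptation at every step and no truncation or restart. In coordinates where $\Sigma=I$, the picture is as follows. Almost all eigenvalues of the adapted covariance first become polynomially small in $d$. They then recover in order, the largest first. After $t\,d^2\log^2d$ iterations a fraction $q(t)$ of them is of order one, and the rest are still polynomially small. The function $q$ solves an explicit integral equation and reaches $1$ at a finite time $t_\star$.

One instance of our results concerns a user who knows $\Sigma$ and supplies it as the initial covariance. The algorithm loses this information, and with $\ell=2.38$ it needs about $0.45\,d^2\log^2d$ iterations to return to a proposal of bounded suboptimality.

### 1.1. Related Work

Most of the theory of AM concerns a fixed dimension. Ergodicity and laws of large numbers were proved in [9, 1, 18, 20] under various conditions. The work closest to ours is that of Vihola [21]. For a flat target and proposal scale $\theta$, he showed that the expected adapted covariance eventually grows like $e^{2\theta\sqrt n}$, and he observed a long initial dip when $\theta$ is small. We find growth exponential in $\sqrt n$ as well. In high dimension, however, the rate depends on the rank of the eigenvalue and on how many directions have already been learned, and the expected covariance does not describe a typical eigenvalue.

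Scaling limits for non-adaptive random walk Metropolis go back to [16]. They were extended to chains out of stationarity in [7, 12, 13], and we use the Gaussian approximation of the log acceptance ratio from these works. In all of them the proposal covariance is fixed.

There are also recent quantitative results on adaptive MCMC. Brown and Rosenthal [5] bound convergence rates under drift conditions and decaying adaptation, and Hofstadler and Rudolf [11] treat increasingly rare adaptation. Hird, Maire and Negrea [10] give non-asymptotic guarantees for learning and applying a preconditioner when the kernel contracts in Wasserstein distance. The cost of AM in high dimension is studied numerically in [6]. We know of no published result that gives the high-dimensional limit of AM, or identifies its learning time as a function of $d$.

Our tools come from random matrix theory. Marchenko and Pastur [15] already obtained a first-order equation for the Stieltjes transform by adding independent rank-one terms one at a time. Spectral measures weighted by eigenvector overlaps are studied in [2, 14]. The trace of a resolvent serves as a potential under rank-one updates in [3]. In our setting the rank-one terms are strongly dependent, and their overlap with the eigenvectors is an unknown that has to be solved for.

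### 1.2. Paper Outline

Section 2 defines the algorithm and the limiting equations. Section 3 states the main results, and Section 4 works them out in three examples. Section 5 contains the proofs, with the technical lemmas proved in the appendices.

## 2. Setup and Assumptions

### 2.1. Model

The target is $\pi=\mathcal N(\mu,\Sigma)$ on $\mathbb R^d$. The algorithm takes a scale $\ell>0$, a starting point $x_1$, an initial covariance $\Gamma_0\succeq0$ and a regularization $\varepsilon\ge0$, with $\Gamma_0+\varepsilon I\succ0$. Given $x_1,\dots,x_n$ with mean $\bar x_n$, it forms
$$
\Gamma_n=\frac1n\sum_{k=1}^n(x_k-\bar x_n)(x_k-\bar x_n)^\top+\frac1n\Gamma_0+\varepsilon I. \tag{1}
$$
It then proposes $x'\sim\mathcal N(x_n,\ell^2\Gamma_n/d)$. With probability $1\wedge\pi(x')/\pi(x_n)$ it sets $x_{n+1}=x'$, and otherwise $x_{n+1}=x_n$. Up to normalization and an initial non-adaptive phase, $\Gamma_0=0$ is the rule of [9], and $\varepsilon=0$ is the unconstrained rule studied in [21].

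We work in whitened coordinates:
$$
X_n=\Sigma^{-1/2}(x_n-\mu),\quad C_n=\Sigma^{-1/2}\Gamma_n\Sigma^{-1/2},\quad V_0=\Sigma^{-1/2}\Gamma_0\Sigma^{-1/2},\quad U=\varepsilon\Sigma^{-1}.
$$
Perfect adaptation means $C_n=I$. Eigenvalues are listed in decreasing order. The scale $\ell$ is fixed, and all other inputs may depend on $d$. Fix constants $c\in(0,1/4]$ and $K_0<\infty$.

**Assumption 1** (Initialization). $|X_1|^2\le d^{1-c}$ and $\operatorname{tr}V_0\le K_0d$.

**Assumption 2** (Limiting spectral profile). The matrix $W=V_0/d^2+U$ satisfies $d^{-1/c}I\preceq W\preceq d^{-c}I$. The empirical distribution of the numbers $-\log\lambda_i(W)/\log d$ converges weakly to a law with quantile function $y_0:(0,1)\to[c,1/c]$.

Assumption 1 describes a chain started at an approximate mode, with a first proposal that is not too large. Assumption 2 allows condition numbers polynomial in $d$, and does not require $\Gamma_0$ and $\Sigma$ to commute. We call $-\log\lambda/\log d$ the *depth* of an eigenvalue $\lambda$.

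Throughout, we put
$$
\Lambda=\log d,\qquad T=d^2\Lambda^2,
$$
and a time index $tT$ stands for $\lceil tT\rceil$.

### 2.2. The Limiting Equations

Let $\Phi$ be the standard normal distribution function. Define the acceptance function and the Abel transform of the initial profile:
$$
\alpha(m)=2\Phi\big(-\ell\sqrt m/2\big),\qquad 
\mathcal A(\xi)=\frac2\pi\int_0^\xi\frac{y_0(v)}{\sqrt{\xi-v}}\,dv\quad(0\le\xi\le1).
$$
The function $\mathcal A$ is continuous, and $\mathcal A(\xi)/\sqrt\xi$ is nondecreasing and at least $4c/\pi$. Hence $Q(\rho)=\mathcal A^{-1}(\rho\wedge\mathcal A(1))$ is well defined for $\rho\ge0$, and $\sqrt Q$ is Lipschitz. Consider the system
$$
q(t)=Q(\rho(t)),\qquad m(t)=\frac1t\int_0^tq(u)\,du,\qquad \rho(t)=\ell\int_0^t\sqrt{\frac{\alpha(m(u))}{u}}\,du. \tag{2}
$$
It has exactly one solution. Indeed, $\sqrt{m(u)}$ is the norm of $\sqrt{Q\circ\rho}$ in $L^2([0,u],dv/u)$. So $\sqrt{\alpha(m(u))}$ is a Lipschitz functional of $\rho$ in the supremum norm on $[0,u]$. Since $u^{-1/2}$ is integrable, Picard iteration and Gronwall's inequality apply.

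Define $t_\star=\min\{t:q(t)=1\}$. As $\alpha(1)\le\alpha(m(u))\le1$,
$$
\frac{\mathcal A(1)^2}{4\ell^2}\le t_\star\le\frac{\mathcal A(1)^2}{4\ell^2\alpha(1)}. \tag{3}
$$

## 3. Main Results

All limits in this section are in probability as $d\to\infty$.

### 3.1. Spectrum of the Adapted Covariance

Define the limiting spectral distribution
$$
\mu_t=(1-q(t))\,\delta_0+\int_0^t\delta_{1-u/t}\,dq(u).
$$
Define the limiting depth profile by $y(t,\xi)=0$ for $\xi\le q(t)$, and
$$
y(t,\xi)=y_0(\xi)-\frac12\int_0^t\frac{d\rho(u)}{\sqrt{\xi-q(u)}}\qquad\text{for }\xi>q(t). \tag{4}
$$

**Theorem 1** (Limiting spectrum). *Under Assumptions 1–2, the following hold for every $t>0$.*

*(a) The empirical spectral distribution of $C_{tT}$ converges weakly to $\mu_t$, and $d^{-1}\operatorname{tr}C_{tT}\to m(t)$.*

*(b) The depths converge:*
$$
\int_0^1\Big|-\frac{\log\lambda_{\lceil\xi d\rceil}(C_{tT})}{\log d}-y(t,\xi)\Big|\,d\xi\to0.
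$$

Part (a) describes the learned directions. The spectrum is the one we would see if a direction learned at time $u$ had been frozen before $u$ and sampled perfectly afterwards. Part (b) describes the eigenvalues in the atom at zero. The eigenvalue of rank $\xi d$ loses depth at a speed proportional to $(\xi-q(t))^{-1/2}$, so each learned direction speeds up those behind it.

### 3.2. State of the Chain and Acceptance Rate

Let $p_n$ be the conditional probability, given the past, that the $n$-th proposal is accepted.

**Theorem 2** (Limiting trajectory). *Under Assumptions 1–2, for every $t>0$,*
$$
\int_0^t\Big(\big|d^{-1}|X_{uT}|^2-q(u)\big|+\big|p_{uT}-\alpha(m(u))\big|\Big)\,du\to0.
$$

Under the target, $|X|^2/d$ concentrates at $1$. So before time $t_\star T$ the chain spends almost all its iterations outside the typical set. The acceptance rate gives little warning of this. For $\ell=2.38$ it decreases continuously from $1$ towards $\alpha(1)\approx0.234$.

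### 3.3. The Learning Threshold

Following [17, 19], we measure the quality of the proposal by the suboptimality factor
$$
b_n=\frac{d\operatorname{tr}C_n^{-1}}{(\operatorname{tr}C_n^{-1/2})^2}\ge1,
$$
which equals $1$ exactly when $\Gamma_n$ is proportional to $\Sigma$. For $t>t_\star$, the measure $\mu_t$ is supported in $[1-t_\star/t,1]$, and we define
$$
b(t)=\frac{\int\lambda^{-1}d\mu_t(\lambda)}{\big(\int\lambda^{-1/2}d\mu_t(\lambda)\big)^2}\le\frac t{t-t_\star}.
$$

**Theorem 3** (Sharp threshold). *Under Assumptions 1–2,*
$$
b_{tT}\to\infty\quad\text{if }0<t<t_\star,\qquad\qquad b_{tT}\to b(t)\quad\text{if }t>t_\star.
$$

The second statement does not follow from Theorem 1, since a single tiny eigenvalue can make $b_n$ large.

The three theorems use the Gaussian form of the target and the start near the mode. The slow start of AM needs neither.

**Proposition 1** (Arbitrary targets). *For every target density, starting point, $d$ and $n$,*
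$$
0\le\mathbb E\log\frac{\det\Gamma_n}{\det(\Gamma_0/n+\varepsilon I)}\le K_\ell\big(n^{1/2}+n^{2/3}d^{-1/3}\big),
$$
*where $K_\ell$ depends only on $\ell$.*

Thus on any target, the first $o(d^2\log^{3/2}d)$ samples raise the geometric mean of the eigenvalues by a factor of only $d^{o(1)}$.

## 4. Case Studies

### 4.1. Initialization at the true covariance

Suppose first that $y_0$ is a constant $y$. Then $\mathcal A(\xi)=4y\sqrt\xi/\pi$, and (4) becomes
$$
y(t,\xi)=\frac{2y}\pi\arccos\sqrt{q(t)/\xi},\qquad\xi>q(t).
$$
Substitute $t=(2ys/\pi\ell)^2$ and $q=v^2$. Up to time $t_\star$, the system (2) reads
$$
v'(s)^2=\alpha\Big(\frac2{s^2}\int_0^su\,v(u)^2\,du\Big),\qquad v(0)=0,\quad v'>0,
$$
which does not involve $y$. For $\ell=2.38$, numerical quadrature gives $v(s)=1$ at $s\approx1.25$, so that $t_\star\approx0.11\,y^2$.

The choice $\Gamma_0=\Sigma$, $\varepsilon=0$ has $y=2$ and $t_\star\approx0.45$. Here $b_1=1$, and yet $b_n\to\infty$ at $n=tT$ for every $0<t<t_\star$. By (1), the weight of the correct initial guess has fallen to about $d^{-2}$ before the samples begin to replace it.

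### 4.2. Regularization

Let the spectrum of $\Sigma$ be bounded above and below. The choice $\Gamma_0=0$, $\varepsilon=d^{-k}$ gives $y_0=k$. The choice $\Gamma_0=d^{-k}I$, $\varepsilon=0$ has the same first proposal, but gives $y_0=k+2$. The ratio of the two learning times is exactly $k^2/(k+2)^2$. So the term $\varepsilon I$, which is usually included for theoretical convenience, changes the learning time at leading order even when it is polynomially small.

### 4.3. Ill-conditioned targets

Take $\Gamma_0=I$ and $\varepsilon=0$. Let a fraction $\beta$ of the eigenvalues of $\Sigma$ equal $d^k$, and let the others equal $1$. Then $y_0(\xi)=2+k\mathbf 1\{\xi>1-\beta\}$ and
$$
\mathcal A(1)=\frac4\pi\big(2+k\sqrt\beta\big).
$$
By (3), the learning time is of order $d^2\big(\log d+\sqrt\beta\,\log\operatorname{cond}(\Sigma)\big)^2$, with constants that depend only on $\ell$.

## 5. Proofs

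### 5.1. Notation and Preliminary Lemmas

Write $\mathbb E_n$ for expectation given $X_1,\dots,X_n$. Put $V_n=nC_n$, let $M_n$ be the mean of $X_1,\dots,X_n$, and let $Z_n=X_n-M_n$. The proposed step is $S_n\sim\mathcal N(0,B_n)$, with $B_n=\ell^2V_n/(dn)$. It is accepted with probability $1\wedge e^{-\Delta_n}$, where
$$
\Delta_n=X_n\cdot S_n+|S_n|^2/2.
$$
Let $I_n$ be the indicator of acceptance, $Y_n=Z_n+I_nS_n$ and $\kappa_n=n/(n+1)$. Then
$$
Z_{n+1}=\kappa_nY_n,\qquad M_{n+1}=M_n+\frac{Y_n}{n+1},\qquad V_{n+1}=V_n+U+\kappa_nY_nY_n^\top. \tag{5}
$$
In particular $V_n$ is nondecreasing and $V_n\succeq V_0+nU$. Set
$$
q_n=\frac{|X_n|^2}d,\quad m_n=\frac{\operatorname{tr}C_n}d,\quad r_n=\frac{X_n^\top C_nX_n}d,\quad\tilde p_n=2\,\mathbb E_n[e^{-\Delta_n};\Delta_n>0]\le2p_n.
$$

**Resolvent quantities.** For $a\ge0$ let $R_n(a)=(V_n+aT)^{-1}$, and define
$$
G_n(a)=Z_n^\top R_n(a)Z_n,\qquad\tilde G_n(a)=Y_n^\top R_n(a)Y_n,\qquad\gamma_n(a)=\sqrt T\,G_n(a),
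$$
$$
N_n(a)=\frac{\operatorname{tr}V_nR_n(a)}d,\qquad L_n(a)=\frac{Z_n^\top V_nR_n(a)Z_n}d,\qquad F_n(a)=\log\det(V_n/T+a).
$$
The function $G_n$ is the Stieltjes transform of the overlap measure of $Z_n$ with the eigenvectors of $V_n$. The quantity $N_n(a)$ is a smoothed fraction of the eigenvalues of $V_n/T$ above $a$, and $L_n(a)$ is the mass of $Z_n$ on the corresponding eigenvectors. Note that
$$
|Z_n|^2/d=L_n(a)+a\Lambda\gamma_n(a). \tag{6}
$$

Let $g_n(a)=\kappa_nY_n^\top(V_n+U+aT)^{-1}Y_n$. Since $U\preceq V_n/n$, we have $\kappa_n^2\tilde G_n\le g_n\le\tilde G_n$. The Sherman–Morrison formula and the matrix determinant lemma give
$$
G_{n+1}(a)=\frac{\kappa_ng_n(a)}{1+g_n(a)}, \tag{7}
$$
$$
0\le F_{n+1}(a)-F_n(a)-\log(1+g_n(a))\le\operatorname{tr}UR_n(a)\le\frac dn\wedge\frac{d^{1-c}}{aT}. \tag{8}
$$
Because $\log\det(A+U)-\log\det A$ is nonincreasing in $A\succ0$, we also have
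$$
0\le\log\det V_n-\log\det(V_0+nU)\le\sum_{k<n}\tilde G_k(0). \tag{9}
$$

**Stopping and averaging.** Let $\tau=\min\{n:\sum_{k\le n}q_k>2n\}$. For $n<\tau$ we have $|M_n|^2\le2d$ and $m_n\le K_0+3$. We write $\sum'$ for a sum restricted to $n<\tau$. For fixed $0<s<t$, put
$$
\langle f_n\rangle=\frac1T{\sum_{sT\le n<tT}}'f_n.
$$
We call $(f_n)$ *negligible* if $\mathbb E\langle|f_n|\rangle\to0$.

The letter $K$ denotes a constant that may depend on $\ell,c,K_0$ and on the fixed parameters $s,t,\xi,k$. It does not depend on $d$, $n$, or the small parameters $\delta,\eta,\zeta$. We always take $d$ large.

**Lemma 1** (One step). *Let $n<\tau$, and drop the index $n$. Let the vector $v$ and the symmetric matrix $A$ be determined by the past.*

*(a) We have*
$$
\big|2\mathbb E_n[I\,v\cdot S]+\tilde p\,v^\top BX\big|\le2\sqrt{\tilde p}\,|B^{3/2}v|,\qquad\big|\mathbb E_n[I\,S^\top AS]-p\operatorname{tr}AB\big|\le2\|B^{1/2}AB^{1/2}\|_F.
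$$

*(b) $\mathbb E_n[I\Delta_+]\le1/e$, $\ \mathbb E_n[I\Delta_+^2]\le1$ and $\ \mathbb E_n[I\Delta]\le K-\sqrt r/K$.*

*(c) If $r\le r_0$, then $\tilde p\ge1/K$, and $\mathbb E_n[I\,S^\top AS]\ge\operatorname{tr}(AB)/K$ for $A\succeq0$. Here $K$ also depends on $r_0$.*

**Lemma 2** (A priori bounds). *Let $d^{1-c}\le\bar n\le tT$. The constants in (a)–(d) do not depend on $s$ or $t$.*

*(a) For all integers $k,n\ge1$, $\ \mathbb E[G_n(0)^k;n\le\tau]+\mathbb E[\tilde G_n(0)^k;n<\tau]\le Kn^{-k/2}$.*

*(b) $\mathbb E\sum'_{n\le\bar n}\sqrt{r_n}\le K\bar n$.*

*(c) $\mathbb E\sum'_{n\le\bar n}|M_n|^2\le K\bar nd^{1-c}$. Moreover, $\mathbb E[|M_{tT}|^2;\lceil tT\rceil<\tau]=o(d)$.*

*(d) For $j\in\{0,1\}$, $\ \mathbb E\sum'_{n\le\bar n}(q_n-j)_+\le K\,\mathbb E\sum'_{n\le\bar n}\tilde p_n(q_n-j)_++K\bar nd^{-c}$.*

*(e) With probability tending to one, $\|C_n\|\le d^{1-c/4}$ for all $n\in[sT,tT]$ with $n<\tau$.*

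These lemmas are proved in Appendices A and B. We record two consequences. By (c), the sequences $|M_n|^2/d$, $|M_n||X_n|/d$ and $q_n-|Z_n|^2/d$ are negligible. By (a), all moments $\mathbb E\langle\gamma_n(0)^k\rangle$ are bounded. Moreover, let $\gamma_*$ be one plus the maximum of $\gamma_n(0)$, $\gamma_{n+1}(0)$ and $\sqrt T\tilde G_n(0)$ over $sT\le n<tT\wedge\tau$. Then (a) with $k=8$ gives
$$
\mathbb E\gamma_*^2\le KT^{1/4}. \tag{10}
$$

The next lemma is the Riccati equation for the overlap measure. Define
$$
H_n(a)=\frac{\ell^2T}n\big(p_nN_n(a)-\tilde p_nL_n(a)\big)-\gamma_n(a)^2.
$$
The three terms come from the proposal noise, the pull of the target, and the addition of the current state to the covariance. We call $(a_n)$ *admissible* if it is adapted, nondecreasing, and takes values in $[d^{-K},K]$.

**Lemma 3** (Riccati equation). *Let $(a_n)$ be admissible, and put $\nabla_n=\gamma_{n+1}(a_{n+1})-\gamma_n(a_n)$.*

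*(a) The sequences $(1+\gamma_n(0))\big(\sqrt T\,\mathbb E_n\nabla_n-H_n(a_n)\big)$ and $\sqrt T\,\nabla_n^2$ are negligible.*

*(b) For $i\in\{0,1\}$,*
$$
\mathbb E{\sum_{sT\le n<tT}}'\big|\log(1+g_n(a_{n+i}))-G_n(a_n)\big|=o(d).
$$
*This also holds for $a_n\equiv0$.*

The proof is in Appendix C. Take a deterministic $a\in[d^{-K},K]$. Summing (a) over $n$ and using (10) gives the first relation below. For the second, combine (b) and (8) with the bounds $d\log a\le F_n(a)\le d\log(K+a)$, valid before $\tau$. The last step, from $\tau-1$ to $\tau$, is controlled by (10).
$$
\mathbb E\langle H_n(a)\rangle\to0,\qquad\Lambda\,\mathbb E\langle\gamma_n(a)\rangle\le\log(1+K/a)+o(1). \tag{11}
$$

Finally, the chain is in equilibrium along eigenvalues of order one. This is proved in Appendix D.

**Lemma 4** (Local equilibrium). *For every fixed $\delta>0$, the following sequences are negligible:*
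$$
1\wedge|r_n-m_n|,\qquad1\wedge|L_n(\delta)-N_n(\delta)|,\qquad p_n-\alpha(m_n),\qquad(p_n-\tilde p_n)N_n(\delta).
$$

### 5.2. Proof of Theorems 1 and 2

#### 5.2.1. The learned fraction

We first show that $q_n$ is close to the fraction of eigenvalues of small depth.

**Lemma 5.** *We have $\mathbb E\sum'_{n<tT}(q_n-1)_+=o(T)$. For fixed $\delta>0$, $L_n(\delta)-N_n(\delta)$ is negligible. For fixed $\eta\in(0,1)$,*
$$
\limsup_{d\to\infty}\mathbb E\langle|q_n-N_n(d^{-\eta})|\rangle\le K\sqrt\eta.
$$

*Proof.* Put $\omega_\delta=\delta\log(1+K/\delta)$, which tends to zero with $\delta$. By (6) and (11),
$$
\mathbb E\langle\delta\Lambda\gamma_n(\delta)\rangle\le\omega_\delta+o(1),\qquad\mathbb E\langle|q_n-L_n(\delta)|\rangle\le\omega_\delta+o(1). \tag{12}
$$

Let $f_n=\tilde p_nL_n(\delta)-p_nN_n(\delta)$. We have $f_n\ge-1$, and $1\wedge|f_n|$ is negligible by Lemma 4. So the negative part of $f_n$ is negligible. By (11), $\mathbb E\langle f_nT/n\rangle\le o(1)$, and therefore $f_n$ itself is negligible. By Lemma 4, so is $\tilde p_n(L_n(\delta)-N_n(\delta))$.

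Since $N_n\le1$, (12) now gives $\mathbb E\langle\tilde p_n(q_n-1)_+\rangle\le2\omega_\delta+o(1)$ for every $\delta$, so this quantity tends to zero. Also $\sum'_{n<sT}q_n\le2sT$. Lemma 2(d) then yields
$$
\mathbb E{\sum_{n<tT}}'(q_n-1)_+\le(Ks+o(1))T,
$$
with $K$ independent of $s$. As $s$ is arbitrary, the first claim follows. Since $L_n\le2q_n+4$, the first claim lets us remove the truncation in Lemma 4, which gives the second.

Now let $a'=d^{-\eta}$. By (11), and by Cauchy–Schwarz against the third moment,
$$
\mathbb E\langle\gamma_n(a')\rangle\le\eta+o(1),\qquad\mathbb E\langle\gamma_n(a')^2\rangle\le K\sqrt\eta+o(1). \tag{13}
$$
We insert this in $\mathbb E\langle H_n(a')\rangle\to0$. By (6), $L_n(a')\le L_n(\delta)+\delta\Lambda\gamma_n(\delta)$. As $f_n$ is negligible, we get
$$
\mathbb E\big\langle p_n\big(N_n(a')-N_n(\delta)\big)\big\rangle\le K(\sqrt\eta+\omega_\delta)+o(1).
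$$
The difference $N_n(a')-N_n(\delta)$ lies in $[0,1]$, and $p_n$ may be replaced by $\alpha(m_n)\ge1/K$. Combine this with (12) and the second claim, and let $\delta\to0$. ∎

The following is proved in Appendix E.

**Lemma 6** (No stopping). *For every $t$, $\ \mathbb P(\tau\le tT)\to0$.*

#### 5.2.2. The growth rate of the small eigenvalues

Fix $\xi\in(0,1)$. For $n<\tau$, let $a_n$ solve $N_n(a_n)=\xi$, and put $a_\tau=a_{\tau-1}$. This sequence is admissible on $[sT,tT+1]$. Indeed, $V_n$ is nondecreasing, $V_n\succeq d^2W$ and $\operatorname{tr}V_n\le KdT$.

**Lemma 7.** *The sequence $\gamma_n(a_n)-\ell\sqrt{\alpha(m_n)(\xi-q_n)_+T/n}$ is negligible.*

*Proof.* We subtract the Riccati equations at two shifts, so that the terms $L_n$ cancel. Let
$$
a'=d^{-\eta},\qquad\hat a_n=a_n\wedge a',\qquad w_n=\gamma_n(\hat a_n)-\gamma_n(a')\ge0.
$$
Then $|\gamma_n(a_n)-w_n|\le\gamma_n(a')$ and $N_n(\hat a_n)-N_n(a')=(\xi-N_n(a'))_+$. By (6),
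$$
0\le L_n(\hat a_n)-L_n(a')\le d^{-\eta}\Lambda\gamma_n(0).
$$
Define $\sigma_n>0$ by
$$
\sigma_n^2=\eta+\frac{\ell^2T}n\alpha(m_n)(\xi-N_n(a'))_+\quad(n<\tau),\qquad\sigma_\tau=\sigma_{\tau-1}.
$$
Then
$$
H_n(\hat a_n)-H_n(a')=\sigma_n^2-w_n^2-\eta-2w_n\gamma_n(a')+e_n, \tag{14}
$$
where $(1+\gamma_n(0))e_n$ is negligible by Lemma 4.

The total variation of $(\sigma_n)$ is bounded by a constant depending on $\eta$ but not on $d$. This is because $T/n$, $N_n(a')$ and $\sqrt{nm_n/T}$ are bounded and monotone, and $\alpha$ is Lipschitz in $\sqrt m$. The increment of $(w_n-\sigma_n)^2$ equals
$$
2(w_n-\sigma_n)(w_{n+1}-w_n)+(w_{n+1}-w_n)^2+O(\gamma_*|\sigma_{n+1}-\sigma_n|).
$$
Sum over $n$, divide by $\sqrt T$ and take expectations. Lemma 3(a) and (10) give
$$
\mathbb E\big\langle(w_n-\sigma_n)\big(H_n(\hat a_n)-H_n(a')\big)\big\rangle\to0.
$$
By (14), Cauchy–Schwarz and (13),
$$
\mathbb E\langle|w_n-\sigma_n|^3\rangle\le\mathbb E\langle(w_n-\sigma_n)(w_n^2-\sigma_n^2)\rangle\le K\eta+K\big(\mathbb E\langle\gamma_n(a')\rangle\big)^{1/2}+o(1)\le K\sqrt\eta+o(1).
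$$
Use Lemma 5 to replace $N_n(a')$ by $q_n$, and let $\eta\to0$. ∎

We now convert Lemma 7 into an equation for the depths. Let
$$
y_n(\xi)=\Big(-\frac{\log\lambda_{\lceil\xi d\rceil}(V_n/T)}\Lambda\Big)_+,\qquad D_n(\xi)=\int_0^\xi y_n,\qquad D_0(\xi)=\int_0^\xi y_0.
$$
For $n\ge d^2$, the function $y_n$ is bounded by $1+1/c$, nondecreasing in $\xi$ and nonincreasing in $n$. Consider the Legendre transform
$$
\Psi_n=\min_{a>0}\big\{F_n(a)-d(1-\xi)\log a\big\},
$$
whose minimum is attained at $a_n$. Before $\tau$, replacing each $\log(\lambda+a)$ by $\log\max(\lambda\wedge1,a)$ changes $F_n(a)$ by at most $Kd$. Writing $a=d^{-z}$, we obtain
$$
\frac{\Psi_n}{d\Lambda}=\min_{z\in\mathbb R}\Big\{(1-\xi)z-\int_0^1(y_n\wedge z)\Big\}+o(1)=-D_n(\xi)+o(1).
$$
By the definition of a minimum,
$$
F_{n+1}(a_{n+1})-F_n(a_{n+1})\le\Psi_{n+1}-\Psi_n\le F_{n+1}(a_n)-F_n(a_n).
$$
Hence (8), Lemma 3(b) and Lemma 6 give
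$$
D_{sT}(\xi)-D_{tT}(\xi)=\langle\gamma_n(a_n)\rangle+o_{\mathbb P}(1).
$$

For the initial condition, take $n=\lceil sT\rceil$. We have $d^2W\preceq V_0+nU\preceq nW$, so the depth profile of $(V_0+nU)/T$ converges to $y_0$ in $L^1$. Each eigenvalue of $V_n$ is at least the corresponding eigenvalue of $V_0+nU$. So (9) and Lemma 2(a) give
$$
\limsup_{d\to\infty}\mathbb E\Big[\int_0^1|y_{sT}-y_0|;\ n<\tau\Big]\le K\sqrt s,
$$
with $K$ independent of $s$. Applying Lemma 7 and letting $s\to0$, we conclude that
$$
D_{tT}(\xi)=D_0(\xi)-\ell\int_0^t\sqrt{\frac{\alpha(m_{uT})(\xi-q_{uT})_+}u}\,du+o_{\mathbb P}(1). \tag{15}
$$

#### 5.2.3. Identification of the limit

Every subsequence has a further subsequence along which the bounded variables $D_{tT}(\xi)$, with $t$ and $\xi$ rational, converge jointly in law. By Skorokhod's representation theorem [4] we may assume that they converge almost surely. The limit is Lipschitz in $\xi$, and by (15) it is Lipschitz in $\sqrt t$. By monotonicity, the convergence extends to all $(t,\xi)$.

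Call the limit $D(t,\xi)$. It is convex in $\xi$, and $y_{tT}\to\partial_\xi D(t,\cdot)$ in $L^1$. Define the nondecreasing function
$$
\hat q(t)=\max\{\xi:D(t,\xi)=0\}.
$$
Up to $o(1)$, the number $N_{uT}(d^{-\eta})$ lies between the Lebesgue measures of $\{y_{uT}\le\eta/2\}$ and $\{y_{uT}\le2\eta\}$. So it tends to $\hat q(u)$ as $d\to\infty$ and then $\eta\to0$. Lemmas 5 and 6, with the bound $\sum'_{n<sT}q_n\le2sT$, give
$$
\int_0^t|q_{uT}-\hat q(u)|\,du\to0\quad\text{in probability.} \tag{16}
$$

Define $\hat m$ and $\hat\rho$ from $\hat q$ by the last two equations in (2). We have $m_n=n^{-1}\sum_{k\le n}q_k-|M_n|^2/d+o(1)$, so (16) and Lemma 2(c) give $m_{tT}\to\hat m(t)$. Then (15) becomes
$$
D(t,\xi)=D_0(\xi)-\int_0^t\sqrt{(\xi-\hat q(u))_+}\,d\hat\rho(u). \tag{17}
$$

Fix $t$, write $\hat q=\hat q(t)$, and let $\varpi$ be the image of the measure $d\hat\rho$ on $(0,t]$ under $u\mapsto\hat q(u)$. For $\xi\le\hat q$, the left side of (17) vanishes, so
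$$
D_0(\xi)=\int\sqrt{(\xi-v)_+}\,\varpi(dv).
$$
Convolving both sides with $\frac2\pi\xi^{-1/2}$ gives $\int_0^\xi\mathcal A=\int(\xi-v)_+\varpi(dv)$ for $\xi\le\hat q$. Taking the left derivative at $\hat q$ yields $\mathcal A(\hat q)=\varpi([0,\hat q))$, which is also trivially true if $\hat q=0$. Thus
$$
\hat\rho(t)=\mathcal A(\hat q)+\varpi(\{\hat q\}).
$$
If $\hat q<1$, then for small $\eta>0$, (17) gives
$$
0\le D(t,\hat q+\eta)-D(t,\hat q)\le\eta/c-\varpi(\{\hat q\})\sqrt\eta,
$$
so the atom vanishes. In all cases, $\hat q(t)=Q(\hat\rho(t))$.

By uniqueness in (2), $(\hat q,\hat m,\hat\rho)=(q,m,\rho)$. The limit is deterministic, so the whole sequence converges in probability. Differentiating (17) in $\xi$ gives (4). This proves Theorem 1(b), because the depth profile of $C_{tT}$ differs from $y_{tT}$ by $O(1/\Lambda)$ in $L^1$ before $\tau$. Theorem 2 follows from (16), the convergence of $m_{uT}$ and Lemma 4.

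#### 5.2.4. The eigenvalues of order one

For $\delta>0$ let $\mathcal L_n(\delta)=d^{-1}F_n(\delta)-\log\delta$. Then $N_n(\delta)=-\delta\mathcal L_n'(\delta)$ and $0\le\mathcal L_n''(\delta)\le\delta^{-2}$. Before $\tau$, we also have $0\le\mathcal L_n(\delta)\le(K_0+3)n/(\delta T)$. By (8), Lemma 3(b), (6) and Lemma 5,
$$
\mathcal L_{tT}(\delta)-\mathcal L_{sT}(\delta)=\Lambda\langle\gamma_n(\delta)\rangle+o_{\mathbb P}(1)=\int_s^t\Big(\frac{q(u)}\delta+\mathcal L_{uT}'(\delta)\Big)du+o_{\mathbb P}(1).
$$
Take subsequential limits as above. The bound on $\mathcal L_n''$ ensures that the derivatives in $\delta$ converge, and that their limit is jointly continuous. So any limit $\mathcal L(t,\delta)$ is a $C^1$ solution of
$$
\partial_t\mathcal L=q(t)/\delta+\partial_\delta\mathcal L,\qquad\mathcal L(0,\cdot)=0.
$$
Integrating along characteristics,
$$
\mathcal L(t,\delta)=\int_0^t\frac{q(u)\,du}{\delta+t-u}=\int_0^t\log\Big(1+\frac{t-u}\delta\Big)dq(u).
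$$
Hence $N_{tT}(\delta)\to\int\frac{t\lambda}{t\lambda+\delta}\,d\mu_t(\lambda)$ for all $\delta>0$. This is convergence of Stieltjes transforms, and Theorem 1(a) follows. ∎

### 5.3. Proof of Theorem 3

Let $t<t_\star$, and write $\lambda_i=\lambda_i(C_{tT})$. By (4), $y(t,\cdot)$ is strictly increasing on $(q(t),1)$. Fix $0<\eta<1-q(t)$. By Theorem 1(b) and monotonicity, there is $c'>0$ such that, with probability tending to one,
$$
\lambda_{\lceil(1-\eta/2)d\rceil}\le d^{-c'}\lambda_{\lceil(1-\eta)d\rceil}.
$$
On this event the last $\lceil\eta d\rceil$ terms make up at least half of $\sum_i\lambda_i^{-1/2}$. By Cauchy–Schwarz, $b_{tT}\ge1/(5\eta)$. Since $\eta$ is arbitrary, $b_{tT}\to\infty$.

For $t>t_\star$ we must show that the $o(d)$ smallest eigenvalues do not contribute. This is the content of the next lemma, proved in Appendix F.

**Lemma 8.** *Let $P_n(\delta)=\frac Td\operatorname{tr}\big(R_n(0)-R_n(\delta)\big)$. For $t>t_\star$ and $\zeta\in(0,1)$,*
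$$
\lim_{\delta\to0}\limsup_{d\to\infty}\mathbb P\big(P_{tT}(\delta)\ge\zeta\big)=0.
$$

By Theorem 1(a), $\frac Td\operatorname{tr}R_{tT}(\delta)\to\int(t\lambda+\delta)^{-1}d\mu_t$. With Lemma 8, this gives $d^{-1}\operatorname{tr}C_{tT}^{-1}\to\int\lambda^{-1}d\mu_t$. In particular $\lambda^{-1/2}$ is uniformly integrable under the empirical spectral distribution, so $d^{-1}\operatorname{tr}C_{tT}^{-1/2}\to\int\lambda^{-1/2}d\mu_t$. Hence $b_{tT}\to b(t)$. ∎

## References

[1] Andrieu, C. and Moulines, É. (2006). On the ergodicity properties of some adaptive MCMC algorithms. *Ann. Appl. Probab.* 16.

[2] Bai, Z. D., Miao, B. Q. and Pan, G. M. (2007). On asymptotics of eigenvectors of large sample covariance matrix. *Ann. Probab.* 35.

[3] Batson, J., Spielman, D. A. and Srivastava, N. (2012). Twice-Ramanujan sparsifiers. *SIAM J. Comput.* 41.

[4] Billingsley, P. (1999). *Convergence of Probability Measures*, 2nd ed. Wiley.

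[5] Brown, A. and Rosenthal, J. S. (2024). Upper and lower bounds on the subgeometric convergence of adaptive Markov chain Monte Carlo. Preprint.

[6] Chen, Y., Keyes, D., Law, K. J. H. and Ltaief, H. (2015). Accelerated dimension-independent adaptive Metropolis. arXiv:1506.05741.

[7] Christensen, O. F., Roberts, G. O. and Rosenthal, J. S. (2005). Scaling limits for the transient phase of local Metropolis–Hastings algorithms. *J. R. Stat. Soc. B* 67.

[8] Stein, C. (1981). Estimation of the mean of a multivariate normal distribution. *Ann. Statist.* 9.

[9] Haario, H., Saksman, E. and Tamminen, J. (2001). An adaptive Metropolis algorithm. *Bernoulli* 7.

[10] Hird, M., Maire, F. and Negrea, J. (2026). A non-asymptotic analysis for learning and applying a preconditioner in MCMC. arXiv:2602.10714.

[11] Hofstadler, J. and Rudolf, D. (2026). Error bounds for simultaneous Wasserstein contractive adaptive increasingly rare MCMC. arXiv:2606.30018.

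[12] Jourdain, B., Lelièvre, T. and Miasojedow, B. (2015). Optimal scaling for the transient phase of the random walk Metropolis algorithm: the mean-field limit. *Ann. Appl. Probab.* 25.

[13] Kuntz, J., Ottobre, M. and Stuart, A. M. (2014). Diffusion limit for the random walk Metropolis algorithm out of stationarity. arXiv:1405.4896.

[14] Ledoit, O. and Péché, S. (2011). Eigenvectors of some large sample covariance matrix ensembles. *Probab. Theory Related Fields* 151.

[15] Marchenko, V. A. and Pastur, L. A. (1967). Distribution of eigenvalues for some sets of random matrices. *Mat. Sb.* 72.

[16] Roberts, G. O., Gelman, A. and Gilks, W. R. (1997). Weak convergence and optimal scaling of random walk Metropolis algorithms. *Ann. Appl. Probab.* 7.

[17] Roberts, G. O. and Rosenthal, J. S. (2001). Optimal scaling for various Metropolis–Hastings algorithms. *Statist. Sci.* 16.

[18] Roberts, G. O. and Rosenthal, J. S. (2007). Coupling and ergodicity of adaptive Markov chain Monte Carlo algorithms. *J. Appl. Probab.* 44.

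[19] Roberts, G. O. and Rosenthal, J. S. (2009). Examples of adaptive MCMC. *J. Comput. Graph. Statist.* 18.

[20] Saksman, E. and Vihola, M. (2010). On the ergodicity of the adaptive Metropolis algorithm on unbounded domains. *Ann. Appl. Probab.* 20.

[21] Vihola, M. (2011). Can the adaptive Metropolis algorithm collapse without the covariance lower bound? *Electron. J. Probab.* 16.

## Appendix A. Proof of Lemma 1

Before $\tau$ we have $\operatorname{tr}B\le K$. Let $f=e^{-\Delta}\mathbf 1\{\Delta>0\}$, so that $\mathbb E_nf^2\le\mathbb E_nf=\tilde p/2$.

(a) Gaussian integration by parts [8] states that $\mathbb E[S\psi(S)]=B\,\mathbb E\nabla\psi(S)$. With $\psi=1\wedge e^{-\Delta}$, it gives
$$
\mathbb E_n[IS]=-B\,\mathbb E_n[(X+S)f].
$$
The first bound follows by applying Cauchy–Schwarz to $\mathbb E_n[(Bv\cdot S)f]$. The second holds because $S^\top AS$ has mean $\operatorname{tr}AB$ and variance $2\|B^{1/2}AB^{1/2}\|_F^2$.

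(b) The first two bounds follow from $ue^{-u}\le1/e$ and $u^2e^{-u}\le1$. For the third, steps with $\Delta\le0$ are always accepted, and
$$
\mathbb E_n\Delta_-\ge\mathbb E_n(X\cdot S)_--\tfrac12\operatorname{tr}B\ge\ell\sqrt{r/2\pi}-K.
$$

(c) By the symmetry $S\mapsto-S$ and Jensen's inequality,
$$
\tilde p\ge2\mathbb E_n[e^{-\Delta};X\cdot S\ge0]\ge\mathbb E_ne^{-|X\cdot S|-|S|^2/2}\ge1/K.
$$
Let $\chi=S^\top AS\ge0$. Jensen's inequality under the measure weighted by $\chi$ gives
$$
\mathbb E_n[I\chi]\ge\mathbb E_n[\chi e^{-|\Delta|}]\ge\mathbb E_n\chi\cdot\exp\big(-\mathbb E_n[\chi|\Delta|]/\mathbb E_n\chi\big).
$$
The exponent is bounded, because $\mathbb E_n\chi^2\le3(\mathbb E_n\chi)^2$ and $\mathbb E_n\Delta^2\le K$. ∎

## Appendix B. Proof of Lemma 2 and Proposition 1

In this appendix, $G_n=G_n(0)$ and $\tilde G_n=\tilde G_n(0)$.

*Part (a).* We have
$$
\tilde G_n-G_n=I_n\big(2Z_n^\top V_n^{-1}S_n+S_n^\top V_n^{-1}S_n\big).
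$$
Given the past, $Z_n^\top V_n^{-1}S_n\sim\mathcal N(0,\ell^2G_n/(dn))$ and $S_n^\top V_n^{-1}S_n\sim\ell^2\chi_d^2/(dn)$. Hence
$$
\mathbb E_n|\tilde G_n-G_n|^k\le K\big((G_n/dn)^{k/2}+n^{-k}\big). \tag{18}
$$
For $n<\tau$ we have $Z_n\cdot X_n\ge|Z_n|^2/2-d$. So Lemma 1(a) gives
$$
\mathbb E_n[\tilde G_n-G_n]\le\frac{\ell^2}{dn}\big(d-\tilde p_nZ_n\cdot X_n+K\sqrt{\tilde p_n}\,|Z_n|\big)\le\frac Kn.
$$
By the binomial theorem, $\mathbb E_n\tilde G_n^k\le G_n^k+K(G_n^{k-1}/n+n^{-k})$. On the other hand, (7) implies
$$
\tilde G_n\ge G_{n+1}(1+G_{n+1}). \tag{19}
$$
Put $e_n=\mathbb E[G_n^k;n\le\tau]$. Then $e_1=0$, and Jensen's inequality gives
$$
e_{n+1}+e_{n+1}^{1+1/k}\le\mathbb E[\tilde G_n^k;n<\tau]\le e_n+K\big(e_n^{1-1/k}/n+n^{-k}\big).
$$
Suppose $e_n\le\Theta^kn^{-k/2}$ with $\Theta\ge1$. The right side is then at most $\Theta^kn^{-k/2}+2K\Theta^{k-1}n^{-(k+1)/2}$. If $e_{n+1}>\Theta^k(n+1)^{-k/2}$, the left side exceeds
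$$
\Theta^kn^{-k/2}\Big(1-\frac k{2n}\Big)+\Theta^{k+1}(2n)^{-(k+1)/2}.
$$
This is a contradiction for a large constant $\Theta$, so (a) follows by induction.

*Part (b).* Sum the identity $|X_{n+1}|^2-|X_n|^2=2I_n\Delta_n$ and use Lemma 1(b).

*Part (c).* Fix $j$, and let $J_n=M_n-M_j=\sum_{k=j}^{n-1}Y_k/(k+1)$ for $n\ge j$. By Cauchy–Schwarz and (5),
$$
J_nJ_n^\top\preceq(1/j-1/n)V_n. \tag{20}
$$
In particular $X_n\cdot J_n\le\sqrt{ndr_n/j}$. Since $X_n=M_n+(n-1)(J_n-J_{n-1})$,
$$
2X_n\cdot J_n\ge|M_n|^2-|M_j|^2+n|J_n|^2-(n-1)|J_{n-1}|^2.
$$
Summing over $n$ gives
$$
{\sum_{j<n\le\bar n}}'|M_n|^2\le\bar n|M_j|^2\mathbf 1\{j<\tau\}+2\sqrt{\bar nd/j}\;{\sum_{n\le\bar n}}'\sqrt{r_n}.
$$
Let $e(\bar n)=\bar n^{-1}\mathbb E\sum'_{n\le\bar n}|M_n|^2$. For an integer $n_0\le\bar n$, choose $j\in[n_0/2,n_0]$ with $\mathbb E[|M_j|^2;j<\tau]\le2e(n_0)$. By (b),
$$
e(\bar n)\le3e(n_0)+K\sqrt{d\bar n/n_0}.
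$$
Since $\mathbb E|X_n|^2\le|X_1|^2+n$, we have $e(n_0)\le2d^{1-c}$ at $n_0=\lfloor d^{1-c}\rfloor$. Three applications of the last display, each with ratio at most $\lceil\sqrt d\rceil$, reach any $\bar n\le tT$. As $d^{3/4}\le d^{1-c}$, the first claim follows.

For the second claim, let $n=\lceil tT\rceil$ and $\eta\in(0,1/2)$. Choose $j\in[(1-\eta)n,n]$ with $\mathbb E[|M_j|^2;j<\tau]\le Kd^{1-c}/\eta$. By (20), $|M_n-M_j|^2\le K\eta d$ if $n<\tau$. Now let $\eta\to0$.

*Part (d).* Let $\Delta'=\max(I_n\Delta_n,-6)$. Then $q_{n+1}\le q_n+2\Delta'/d$ and $\mathbb E_n\Delta'^2\le37$. If $r_n$ exceeds a large constant, then $\Delta_n\le-6$ with conditional probability at least $1/3$, and so $\mathbb E_n\Delta'\le-1$. Otherwise $\tilde p_n\ge1/K$ by Lemma 1(c). In both cases $\mathbb E_n\Delta'\le K\tilde p_n-1$.

For the nondecreasing function $\psi(u)=(u-j)_+^2/2$, Taylor's formula gives
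$$
d\,\mathbb E_n[\psi(q_{n+1})-\psi(q_n)]\le2(q_n-j)_+(K\tilde p_n-1)+K/d.
$$
Sum over $n$, and use $d\psi(q_1)\le d^{1-2c}\le\bar nd^{-c}$.

*Part (e).* With probability at least $1-tTd^{-3}$,
$$
I_k\Delta_k\le3\Lambda\quad\text{for all }k\le tT. \tag{21}
$$
Suppose (21) holds, $n<\tau$ and $|X_n|^2\ge d$. Then at least $|X_n|^2/(12\Lambda)$ indices $k\le n$ have $|X_k|^2\ge|X_n|^2/2$. By the definition of $\tau$, $|X_n|^4\le48\Lambda dn$. So $|X_n|\le Kd^{3/4}\Lambda$ for all $n\le tT$ with $n<\tau$.

Let $\hat V_n=V_n-V_0-nU$. By (5),
$$
\operatorname{tr}\hat V_n^2\le4\sum_{k\le n}Z_k^\top V_kZ_k\le KTd\sum_{k\le n}\big(r_k+|M_k|^2\big).
$$
Also $r_k\le K|X_k|\sqrt{r_k}$. By (b) and (c), $\operatorname{tr}\hat V_n^2=O_{\mathbb P}(T^2d^{2-c}\Lambda)$, uniformly over these $n$. Since $\|V_0+nU\|\le Kn$ for $n\ge sT$, (e) follows. ∎

*Proof of Proposition 1.* The relations (5), (9), (18) and (19) do not use the form of the target, and hold in the original coordinates. With $e_n=\mathbb EG_n$, they give
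$$
e_{n+1}+e_{n+1}^2\le\mathbb E\tilde G_n\le e_n+K\big(\sqrt{e_n/(dn)}+1/n\big),
$$
where $K$ depends only on $\ell$. Let $\beta_n=n^{-1/2}+(dn)^{-1/3}$. If $e_n\le\Theta\beta_n$, the right side is at most $\Theta\beta_n+K(\sqrt\Theta+1)\beta_n^2$. If $e_{n+1}>\Theta\beta_{n+1}$, the left side exceeds $\Theta\beta_n+(\Theta^2/2-\Theta)\beta_n^2$. For large $\Theta$, induction therefore gives $e_n\le\Theta\beta_n$ and $\mathbb E\tilde G_n\le K\beta_n$. Now apply (9). ∎

## Appendix C. Proof of Lemma 3

Write $\nabla_n=\sqrt T(A_1-A_2-A_3)$, where
$$
A_1=\tilde G_n(a_n)-G_n(a_n),\quad A_2=\tilde G_n(a_n)-G_{n+1}(a_n),\quad A_3=G_{n+1}(a_n)-G_{n+1}(a_{n+1}).
$$
All $L^k$ norms below are taken on $\{n<\tau\}$.

*The Metropolis step.* Apply Lemma 1(a) with $v=R_n(a)Z_n$ and $A=R_n(a)$. Use $X_n=Z_n+M_n$ and $\|V_nR_n(a)\|\le1$. For every $n<\tau$, and every $a\ge0$ determined by the past, we get
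$$
n\,\mathbb E_n[\tilde G_n(a)-G_n(a)]=\ell^2\big(p_nN_n(a)-\tilde p_nL_n(a)\big)+O\Big(\frac{(1+|M_n|)|Z_n|}d+\frac1{\sqrt d}\Big). \tag{22}
$$
The error remains negligible after multiplication by $1+\gamma_n(0)$. This follows from Hölder's inequality, since $\langle|Z_n|^2/d\rangle\le K$ and $|M_n|^4/d^2\le2|M_n|^2/d$ is negligible.

The bound (18) also holds for $A_1$, by the same argument. So for $n\ge sT$, $A_1=O(T^{-3/4}d^{-1/2})$ in every $L^k$. In particular $T^{3/2}A_1^2$ is negligible.

*The rank-one update.* By (7), with $\tilde G=\tilde G_n(a_n)$,
$$
A_2=\tilde G^2+O(\tilde G/n+\tilde G^3).
$$
Lemma 2(a) and the bound on $A_1$ give $TA_2=\gamma_n(a_n)^2+o(1)$ in every $L^k$. In particular $T^{3/2}A_2^2$ is negligible.

*The change of shift.* For $0<a\le a'$ we have $0\preceq R_n(a)-R_n(a')\preceq\log(a'/a)R_n(0)$. By admissibility, $A_3\ge0$ and
$$
{\sum}'A_3\le K\Lambda\gamma_*/\sqrt T.
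$$
By (10), both $(1+\gamma_n(0))TA_3$ and $T^{3/2}A_3^2$ are negligible. The three estimates together prove (a).

For (b), the same inequality for resolvents shows that the summand is at most
$$
\frac{2\tilde G_n(0)}n+\tilde G_n(0)^2+|A_1|+\tilde G_n(0)\log\frac{a_{n+1}}{a_n}.
$$
The last term is absent if $a_n\equiv0$. The expected sum is $O(\sqrt\Lambda)$. ∎

## Appendix D. Proof of Lemma 4

Over $O(d)$ steps the covariance is almost constant. We show that during such a window the chain approaches a product of spheres, one in each band of the spectrum.

**Step 1: Gaussian approximation.** Suppose $n<\tau$ and $\|C_n\|\le2d^{1-c/4}$, and drop the index $n$. The variance of $|S|^2$ is $2\operatorname{tr}B^2=o(1)$. So $\Delta$ is within $o(1)$ in $L^2$ of a variable $\Delta^\circ\sim\mathcal N(\ell^2m/2,\ell^2r)$. Define the continuous functions
$$
\mathsf P(r,m)=\mathbb E[1\wedge e^{-\Delta^\circ}],\qquad\mathsf J(r,m)=2\ell^{-2}\,\mathbb E[\Delta^\circ(1\wedge e^{-\Delta^\circ})].
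$$
Both integrands are Lipschitz. Apply Lemma 1(a) with $v=X$ and $A$ the identity. Uniformly for bounded $r$, we get
$$
p=\mathsf P(r,m)+o(1),\qquad2\ell^{-2}\mathbb E_n[I\Delta]=pm-\tilde pr+o(1)=\mathsf J(r,m)+o(1). \tag{23}
$$

For $r>0$, the density $\phi$ of $\Delta^\circ$ satisfies $\phi(-u)=e^{-um/r}\phi(u)$. Hence $\mathsf P(m,m)=\alpha(m)$, and
$$
\mathsf J(r,m)=2\ell^{-2}\int_0^\infty u\big(e^{-u}-e^{-um/r}\big)\phi(u)\,du.
$$
So $\mathsf J(r,m)$ has the sign of $m-r$. This is also true for $r=0$.

By (23), the third claim of the lemma follows from the first and Lemma 2(e). So does the fourth, because $N_n(\delta)\le Km_n/\delta$ and $(p-\tilde p)m=\mathsf J(r,m)+\tilde p(r-m)+o(1)$. It remains to prove the first two claims.

**Step 2: Freezing the covariance.** Fix $\bar q>0$, an integer $\Theta\ge1$, and $\eta\in(0,1)$. In this appendix, the constants in $O(\eta)$ and $O(\sqrt\eta)$ may depend on $\bar q$, $\Theta$ and $\delta$. Condition on the past at a time $n_0\in[sT,tT)$ with
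$$
n_0<\tau,\qquad q_{n_0}\le\bar q,\qquad\|C_{n_0}\|\le d^{1-c/4}. \tag{24}
$$
Let $n_1$ be the first $n\ge n_0$ such that $n=n_0+\Theta d$, or $n=\tau$, or $q_n>\bar q+\Theta$. By Lemma 1(b) and Chebyshev's inequality, the third alternative has probability $O(1/d)$. By (5), $\|C_n-C_{n_0}\|=O(d^2/T)=o(1)$ for $n_0\le n<n_1$.

Round each eigenvalue of $C_{n_0}+\eta$ up to the grid $\{\eta(1+\eta)^j\}$. Call the result $\bar C=\sum_j\lambda_j\Pi_j$, where the projections $\Pi_j$ have ranks $d_j\ge1$. For $n_0\le n<n_1$,
$$
C_n\preceq\bar C\preceq(1+\eta)(C_n+2\eta),\qquad\sum_j\lambda_j=o(d). \tag{25}
$$

Choose unit vectors $e_j$ in the range of $\Pi_j$ with $\Pi_jX=|\Pi_jX|e_j$. Put $v=\sum_j\sqrt{d_j}\,e_j$ and $\varrho_j=|\Pi_jX|/\sqrt{d_j}$. Our Lyapunov function and its dissipation are
$$
\mathcal H(X)=|X-v|^2=|X|^2-2\sum_j\sqrt{d_j}\,|\Pi_jX|+d,\qquad\mathcal D=\frac{(X-v)^\top\bar C(X-v)}d.
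$$
Let $\bar r=X^\top\bar CX/d$, $\ \bar m=v^\top\bar Cv/d=\operatorname{tr}\bar C/d$, and $\bar u=X^\top\bar Cv/d=\sum_j\lambda_jd_j\varrho_j/d$.

**Step 3: The drift of $\mathcal H$.** Suppose $x=|x|e$ for a unit vector $e$, and let $z^\perp$ be the component of $z\ne0$ orthogonal to $e$. Then
$$
|x+z|\ge|x|+e\cdot z+\frac{|z^\perp|^2}{2(|x|+|z|)}.
$$
Apply this to $x=\Pi_jX$ and $z=\Pi_jS$. Then use $1/w\ge2\theta-\theta^2w$ with $w=(|x|+|z|)/\sqrt{d_j}$ and any $\theta\in[0,2]$. The drift $\mathfrak d=\mathbb E_n[\mathcal H(X_{n+1})-\mathcal H(X_n)]$ satisfies
$$
\mathfrak d\le2\mathbb E_n[I\Delta]-2\mathbb E_n[I\,v\cdot S]-\mathbb E_n[I\,S^\top AS]+\theta^2\sum_j\frac{\mathbb E_n|\Pi_jS|^3}{\sqrt{d_j}}, \tag{26}
$$
where $A=\sum_j(2\theta-\theta^2\varrho_j)(\Pi_j-e_je_j^\top)$.

We have $v^\top Bv\le\ell^2\bar m\le K$. Taking $\theta=0$ and using Lemma 1(b), we find a constant $r_0$, depending only on $\ell$ and $K_0$, such that $\mathfrak d\le-1$ when $r>r_0$.

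Now let $r\le r_0$, and take $\theta=2\wedge\sqrt{m/r}$. By (25), $\bar r=r+O(\eta)$ and $\bar m=m+O(\eta)$. We estimate the terms of (26) by Lemma 1(a), using the following consequences of (25).

- We have $|B^{3/2}v|=o(1)$ and $v^\top C_nX/d=\bar u+O(\eta)$.
- We have $\|B^{1/2}AB^{1/2}\|_F^2\le Kd^{-2}\sum_j\lambda_j^2d_j(1+\varrho_j^2)\le K\|\bar C\|(\bar m+\bar r)/d=o(1)$.
- We have $\operatorname{tr}(AC_n)/d=2\theta\bar m-\theta^2\bar u+O(\eta)+o(1)$. Here $|\operatorname{tr}A(\bar C-C_n)|\le\eta\operatorname{tr}\big(|A|(\bar C+4)\big)=O(\eta d)$, and the rank-one terms contribute at most $K\sum_j\lambda_j(1+\varrho_j)/d=o(1)$.
- The cubic sum is at most $K\sum_j(\lambda_jd_j/d)^{3/2}d_j^{-1/2}\le K\bar m\sqrt{\|\bar C\|/d}=o(1)$.

Let $g=\sqrt{\bar r\bar m}-\bar u\ge0$. Then $\mathcal D=(\sqrt r-\sqrt m)^2+2g+O(\sqrt\eta)$. Using (23) and $\theta\sqrt{rm}\le m$, we obtain
$$
\ell^{-2}\mathfrak d\le\big[(1-\theta)pm-\tilde p\,(r-\sqrt{rm})\big]-\tilde pg+O(\sqrt\eta)+o(1).
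$$

If $m\le4r$, the bracket equals
$$
(1-\theta)(pm-\tilde pr)=\big(1-\sqrt{m/r}\big)\mathsf J(r,m)+o(1),
$$
and the main term is negative unless $r=m$. If $m>4r$, the bracket is at most $-pm+\tilde pm/4\le-pm/2$. By Lemma 1(c), $p$ and $\tilde p$ are bounded below. By compactness, for every $\zeta\in(0,1)$ there is $\omega>0$, depending only on $\zeta,\ell,K_0$, such that for small $\eta$ and all $r$,
$$
\mathfrak d\le-\omega\mathbf 1\{\mathcal D>\zeta\}+O(\sqrt\eta)+o(1).
$$
Since $\mathcal H\ge0$ and $\mathcal H(X_{n_0})\le2(\bar q+1)d$, it follows that
$$
\frac1{\Theta d}\,\mathbb E_{n_0}\sum_{n_0\le n<n_1}\mathbf 1\{\mathcal D_n>\zeta\}\le\frac1\omega\Big(\frac{2(\bar q+1)}\Theta+O(\sqrt\eta)+o(1)\Big). \tag{27}
$$

**Step 4: Conclusion.** Suppose $\mathcal D_n\le\zeta$. Then $|\sqrt{\bar r}-\sqrt{\bar m}|\le\sqrt\zeta$, so
$$
|r_n-m_n|\le K\sqrt\zeta+O(\eta).
$$
Let $f(\lambda)=\lambda/(\lambda+\delta T/n)$, so that $f(\lambda)\le K\lambda/\delta$. We have $v^\top f(\bar C)v=\operatorname{tr}f(\bar C)$ and $(X-v)^\top f(\bar C)(X-v)\le K\zeta d/\delta$. Since $f$ is operator monotone, (25) gives $\|f(\bar C)-f(C_n)\|=O(\eta)$. Therefore
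$$
\big|d^{-1}X_n^\top f(C_n)X_n-N_n(\delta)\big|\le K\big(\sqrt{\zeta/\delta}+\zeta/\delta\big)+O(\eta).
$$
By Lemma 2(c), the difference between $d^{-1}X_n^\top f(C_n)X_n$ and $L_n(\delta)$ is negligible.

Finally, average (27) over $n_0$. Apart from $o(T)$ indices, each $n$ lies in $\Theta d$ windows. By the definition of $\tau$ and Lemma 2(e), the expected number of $n_0\in[sT,tT)$ with $n_0<\tau$ that violate (24) is at most $(2t/\bar q+o(1))T$. Let $d\to\infty$, then $\eta\to0$, $\Theta\to\infty$, $\bar q\to\infty$ and $\zeta\to0$, in this order. This proves the first two claims. ∎

## Appendix E. Proof of Lemma 6

Fix $s\in(0,1)$ with $s<t$. On $\{sT<\tau\le tT\}$, Lemma 5 and (21) give
$$
\sum_{n\le\tau}q_n\le\tau+o_{\mathbb P}(T).
$$
The left side exceeds $2\tau$, so this event has probability tending to zero. It remains to show that $\limsup\mathbb P(\tau\le sT)\le K\sqrt s$. In the rest of this appendix, $K$ does not depend on $s$.

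Let $d^{1-c/2}\le\bar n\le T$, and put $a=d^{-c/4}\bar n/T$ and $a_0=d^{-c/2}\bar n/T$. For $\lambda\ge0$, by considering separately $\lambda\le ad^{-c/8}$ and $\lambda>ad^{-c/8}$,
$$
\frac\lambda{\lambda+a}\le d^{-c/8}+\frac8{c\Lambda}\log\Big(1+\frac\lambda{a_0}\Big).
$$
By (8), for $n\le\bar n$,
$$
F_n(a_0)-d\log a_0\le\frac{\operatorname{tr}(V_0+nU)}{a_0T}+\sum_{k<n}\tilde G_k(0),
$$
and the first term on the right is at most $Kd^{1-c/2}$. With Lemma 2(a), this gives
$$
\mathbb E{\sum_{n\le\bar n}}'N_n(a)\le K\bar n\,\epsilon(\bar n),\qquad\epsilon(\bar n)=d^{-c/8}+\sqrt{\bar n/T}.
$$

Next we use (22), together with $G_{n+1}(a)\le\tilde G_n(a)$. Summation by parts gives
$$
{\sum_{n\le\bar n}}'n\big(G_{n+1}(a)-G_n(a)\big)\ge-{\sum_{n\le\bar n}}'G_n(a),
$$
and the right side has expectation at least $-K\sqrt{\bar n}$. By Lemma 2(c), the errors in (22) have expected sum at most $K\bar nd^{-c/2}$. Hence
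$$
\mathbb E{\sum_{n\le\bar n}}'\tilde p_nL_n(a)\le K\bar n\,\epsilon(\bar n).
$$

By (6), $q_n\le2L_n(a)+2aTG_n(0)/d+2|M_n|^2/d$. The last two terms have expected sum at most $K\bar nd^{-c/4}\Lambda$. Lemma 2(d) with $j=0$ therefore gives
$$
\mathbb E{\sum_{n\le\bar n}}'q_n\le K\bar n\,\epsilon(\bar n).
$$
Since $\mathbb E_nq_{n+1}\le q_n+1/d$, the same bound holds for $\mathbb E\sum_{n\le\bar n\wedge\tau}q_n$. On $\{\bar n/2<\tau\le\bar n\}$ this sum exceeds $\bar n$, so that event has probability at most $K\epsilon(\bar n)$.

Summing over the $O(\Lambda)$ values $\bar n=2^{-i}sT\ge d^{1-c/2}$ gives
$$
\mathbb P(d^{1-c/2}<\tau\le sT)\le K\sqrt s+o(1).
$$
Finally, Lemma 1(b) gives $\mathbb E\max_{n\le d^{1-c/2}}q_n\le q_1+d^{-c/2}$. So $\mathbb P(\tau\le d^{1-c/2})\to0$. ∎

## Appendix F. Proof of Lemma 8

Fix $s\in(t_\star,t)$, and put
$$
f(\lambda)=\frac1\lambda-\frac1{\lambda+\delta},\qquad f_n=f(V_n/T),\qquad z_n=f_nZ_n,\qquad P_n=P_n(\delta)=\frac{\operatorname{tr}f_n}d.
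$$
The sequence $P_n$ is nonincreasing, and $P_n\le d^K$ for $n\ge sT$. We show that $|z_n|^2$ must be small at most times, because it drives the decrease of $P_n$. We then show that the proposal noise does not let it stay small while $P_n\ge\zeta$.

For $\eta\in(0,1)$ define
$$
h(P)=\frac{dP(P\wedge\Lambda)}\eta,\qquad u_n=\frac{|z_n|^2}{h(P_n)},\qquad\nu_n=\frac{P_n}{h(P_n)}.
$$
Then $1/\nu_n$ is nonincreasing and at most $\sqrt T/\eta$. If $P_n\ge\zeta$, then $\nu_n\le1/(\zeta d)$.

**Step 1: $u_n$ is usually small.** The function $f$ is convex, and $-f'\ge f^2$. Convexity of $A\mapsto\operatorname{tr}f(A)$, with $V_n-V_{n-1}\succeq Z_nZ_n^\top$, gives
$$
P_{n-1}-P_n\ge|z_n|^2/(dT).
$$
By (10), with probability tending to one, $V_n\preceq3V_{n-1}$ throughout. Then $P_{n-1}\le9P_n$ and $h(P_{n-1})\le81h(P_n)$. Comparing the sum with an integral,
$$
\mathbb E\big\langle(u_n\wedge1)\mathbf 1\{P_n\ge\zeta\}\big\rangle\le81\eta\int_\zeta^{d^K}\frac{dx}{x(x\wedge\Lambda)}+o(1)\le\frac{K\eta}\zeta+o(1). \tag{28}
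$$

**Step 2: The Metropolis step.** With $\lambda_i=\lambda_i(V_n/T)$,
$$
\frac{\operatorname{tr}(f_n^2V_n)}{dT}=P_n-\frac1d\sum_i\frac\delta{(\lambda_i+\delta)^2}.
$$
The subtracted term is nonincreasing in $n$. By Theorem 1(a), its limit at time $sT$ is at most $\delta/(s-t_\star)^2$. So for small $\delta$ it is at most $\zeta/2$ on an event $\mathcal E$, determined by time $sT$, whose probability tends to one. From now on we work on $\mathcal E\cap\{P_n\ge\zeta,\ n<\tau\}$. There,
$$
P_n/K\le\operatorname{tr}(f_n^2B_n)\le KP_n.
$$

We have $f_nB_n=\frac{\ell^2T}{dn}\,\delta TR_n(\delta)$. So Lemma 1(a) gives
$$
\big|\mathbb E_n[I_nz_n\cdot f_nS_n]\big|\le K|z_n|\sqrt{\chi_n/d},\qquad\chi_n=\delta\Lambda\gamma_n(\delta)+\frac{1+|M_n|^2}d.
$$
By (12), $\mathbb E\langle\chi_n\rangle\le\omega_\delta+o(1)$.

Put $u_n'=|f_nY_n|^2/h(P_n)$ and $r_0=K_0+4$. Lemma 1(c) and the bound $|z_n|\le P_n\sqrt{u_nd/\eta}$ give
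$$
\mathbb E_n[u_n'-u_n]\ge\nu_n\Big(\frac{\mathbf 1\{r_n\le r_0\}}K-K\sqrt{u_n\chi_n/\eta}\Big),\qquad\mathbb E_n(u_n'-u_n)^2\le K(u_n\nu_n+\nu_n^2).
$$

Let $\varphi(u)=\int_0^u(1-x)_+dx$. If $u_n\le4$, we apply Taylor's formula to $\varphi$. If $u_n>4$, then $\varphi(u_n')<\varphi(u_n)$ requires $|f_nS_n|^2\ge h(P_n)$, which has conditional probability at most $K\nu_n^2$. In both cases,
$$
\frac{\mathbb E_n\varphi(u_n')-\varphi(u_n)}{\nu_n}\ge\frac{\mathbf 1\{r_n\le r_0\}}K-K\Big((u_n\wedge1)+\sqrt{\chi_n/\eta}+\nu_n\Big). \tag{29}
$$

**Step 3: The covariance update.** For $a\in\{0,\delta\}$ let $v_a=T(V_n+U+aT)^{-1}Y_n$. By the Sherman–Morrison formula,
$$
z_{n+1}=\frac{\kappa_n}{1+g_n(0)}\Big(v_0-v_\delta-\frac{g_n(0)-g_n(\delta)}{1+g_n(\delta)}\,v_\delta\Big).
$$
Here $0\le g_n(0)-g_n(\delta)\le|Y_n||v_0-v_\delta|/T$ and $|v_\delta|\le|Y_n|/\delta$. Therefore
$$
|z_{n+1}|\ge(1-e_n)_+|v_0-v_\delta|,\qquad e_n=\frac1n+\tilde G_n(0)+\frac{|Y_n|^2}{\delta T}.
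$$
Since $U\preceq V_n/n$ and $\|TV_n^{-1}\|\le dP_n+1/\delta\le2dP_n$, the resolvent identity gives
$$
|v_0-v_\delta-f_nY_n|\le K\sqrt{dP_n\tilde G_n(0)/T}.
$$

The function $\varphi$ is concave, nondecreasing and bounded by $1/2$, and $x\mapsto\varphi(x^2)$ is Lipschitz. Also $h(P_{n+1})\le h(P_n)$. It follows that
$$
\frac{\varphi(u_n')-\varphi(u_{n+1})}{\nu_n}\le\frac{\sqrt T\,e_n}\eta+K\Big(\frac{d\,\tilde G_n(0)}{\eta\sqrt T}\Big)^{1/2}. \tag{30}
$$

We claim that the right side is negligible. As $d/\sqrt T=1/\Lambda$, only the term $\sqrt T\tilde G_n(0)$ needs an argument. By (18) it can be replaced by $\gamma_n(0)$. By (8) and Lemma 3(b),
$$
\langle\gamma_n(0)\rangle\le\frac{F_{tT}(0)-F_{sT}(0)}{d\Lambda}+o_{\mathbb P}(1).
$$
This tends to zero by Theorem 1(b), because $y(s,\cdot)=y(t,\cdot)=0$. Lemma 2(a) turns this into convergence in mean.

**Step 4: Conclusion.** The weights $\nu_n^{-1}\mathbf 1_{\mathcal E}\mathbf 1\{P_n\ge\zeta\}$ are adapted, nonincreasing and at most $\sqrt T/\eta$. By summation by parts, the weighted sum of the increments $\varphi(u_{n+1})-\varphi(u_n)$ is at most $\sqrt T/\eta=o(T)$. Combining this with (28)–(30),
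$$
\mathbb E\big\langle\mathbf 1_{\mathcal E}\mathbf 1\{P_n\ge\zeta,\ r_n\le r_0\}\big\rangle\le K\eta/\zeta+K\sqrt{\omega_\delta/\eta}+o(1).
$$
By Lemma 4, $\mathbf 1\{r_n>r_0\}$ is negligible. Since $P_n$ is nonincreasing, Lemma 6 shows that the left side is at least $(t-s)\,\mathbb P(P_{tT}\ge\zeta)-o(1)$. Let $d\to\infty$, then $\delta\to0$, then $\eta\to0$. ∎
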